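\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\II{\mathcal{I}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\SU{{\rm SU}}
\def\Hom{{\rm Hom}}
\def\nn{\mathfrak{n}}

\numberwithin{equation}{section}

\begin{document}
\title[Cheeger--Simons invariants of collapsed manifolds]{On the Cheeger--Simons invariants of\\ collapsed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cheeger--Simons classes of degree $2k-1\ge 3$ of a flat complex vector bundle have finite order whenever the base has an open covering of multiplicity at most $2k-1$ by sets with virtually solvable holonomy. The order is bounded in terms of the rank and the ring of definition of the holonomy. As an application, all Cheeger--Simons numbers of flat bundles are rational on a closed oriented manifold of dimension at least three which is sufficiently collapsed under a lower Ricci bound, or which carries an $F$-structure.
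\end{abstract}
\maketitle

\section{Introduction}

In \cite{cs}, Cheeger and Simons attach to a flat vector bundle $E$ over a space $X$, and to an integral characteristic class $P$ of degree $2k$, a secondary class
$$\widehat P(E)\in H^{2k-1}(X;\C/\Z).$$
For the second Chern class and a $3$-manifold, its real part is the Chern--Simons invariant and its imaginary part is a multiple of the volume of the holonomy. Cheeger and Simons ask whether these classes take rational values when the structure group is compact. A negative answer is expected in general, so the problem is to decide over which spaces rationality is forced. Reznikov \cite{rez} proved that it is forced over smooth complex projective varieties, for $k\ge 2$. In dimension three there are explicit computations with rational outcome. They cover Seifert fibered manifolds or homology spheres for the groups $\SU(n)$, $\GL_N(\C)$ and $\SU(2,1)$ (\cite{nishi,jw,khoi}), and graph manifolds for $\SU(2)$ and the universal cover of $\SL_2(\mathbf R)$ (\cite{auckly,kk,dlw}). All of these $3$-manifolds collapse with bounded curvature.

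This paper answers the rationality question for collapsed manifolds in every dimension and every rank. We obtain the answer from an analogue of Gromov's vanishing theorem \cite{gromov}, according to which a bounded real class vanishes if its degree is at least the multiplicity of some covering by amenable open sets. Suppose that $X$ has an open covering of multiplicity $m$ by sets over which the holonomy of $E$ is virtually solvable. Our main result (Theorem \ref{main}) says that \emph{$\widehat P(E)$ has finite order whenever $2k-1\ge\max(m,3)$}. The order divides $|\GL_N(\F_p)|$, where $N$ is the rank and $p$ is any odd prime for which the ring generated by the entries of the holonomy embeds in $\Z_p$. If the local holonomy groups are triangular and their eigenvalues generate a torsion-free group, the class is zero (Theorem \ref{vanish}).

The closest existing approach goes through bounded cohomology. Reznikov \cite{rez} uses Borel's theorem on the cohomology of arithmetic groups to reduce rationality to the vanishing of the imaginary parts, the Borel classes. In degree $3$ the Borel class is bounded \cite{bbi}, so for amenable coverings the finiteness of the order in that degree can be deduced from Gromov's theorem. In general, boundedness is a case of a problem posed by Dupont \cite{dup2}, and we know of no published proof of it. Our argument needs neither boundedness nor Borel's theorem, and it works with integer coefficients.

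We cone off the pieces of the covering, which makes every $(2k-1)$-cycle a boundary. A choice of logarithms for the local eigenvalues tells us how to extend the connection over the cones, and the invariant becomes a homogeneous polynomial of degree $k$ in these logarithms. Modulo integers its value cannot depend on the branches, and this forces the polynomial to be zero. Keeping track of logarithms of eigenvalues and of their branches is the device used by Kirk and Klassen \cite{kk} along tori in $3$-manifolds. The passage from a covering to its nerve is as in \cite{gromov}.

Section 2 recalls the definition of the classes and a fact about congruence subgroups. In section 3 we build the coned-off complex, and in section 4 we extend the connection over it. Section 5 studies the dependence on the logarithms and proves the main results. Section 6 contains the applications to collapsed manifolds and to spherical CR structures, and an example in which our bound on the order is attained.

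\section{Preliminaries}

By a \emph{complex} we mean a finite simplicial complex. A function, form, bundle or connection on a complex is always given by smooth objects on the closed simplices which agree on common faces. A path is a concatenation of finitely many smooth paths, each lying in a simplex. The theorems of Stokes, de Rham and Chern--Weil hold in this setting, and every form on a subcomplex extends to the whole complex; see \cite[Chapters 2 and 6]{dup1}. Applying the last fact one simplex at a time, we see that a principal bundle has a section if its group is diffeomorphic to a vector space.

Let $P\in\Z[x_1,\dots,x_N]$ be symmetric and homogeneous of degree $k$. It defines an invariant polynomial on $N\times N$ matrices, whose value on a triangular matrix is $P$ of the diagonal entries. Let $\nabla$ be a connection on a complex vector bundle $E$ of rank $N$. We write $P(\nabla)$ for the value of this polynomial on $\frac{i}{2\pi}\nabla^2$. It is a closed $2k$-form with integer periods.

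If $(E,\nabla)$ is a flat bundle over a complex $X$, its \emph{Cheeger--Simons class}
$$\widehat P(E)\in H^{2k-1}(X;\C/\Z)=\Hom(H_{2k-1}(X;\Z),\C/\Z)$$
is natural under pull-back and is determined by the following rule (\cite{cs}; see also \cite{dhz}). Suppose that $X$ is a subcomplex of $W$, that $(E,\nabla)$ has been extended to a bundle with a possibly curved connection over $W$, and that the integral cycle $z$ of $X$ bounds an integral chain $c$ of $W$. Then
\begin{equation}\label{def}
\langle\widehat P(E),z\rangle\equiv\int_cP(\nabla)\mod\Z .
\end{equation}
Such a $W$ exists because $B\GL_N(\C)$ has no homology in odd degrees. Two choices give the same value, since after gluing them along $X$ the difference of the two chains is a cycle.

The \emph{multiplicity} of a covering is the largest number of its members that have a common point.

We will need neat subgroups, in a slightly stronger form than the usual one of Selberg and Borel \cite[\S17]{borel}. Let $\Gamma\subset\GL_N(\C)$ be a finitely generated group, and let $R$ be the ring generated by the entries of its elements. This ring is finitely generated. By Cassels' theorem \cite{cassels}, every finitely generated subring of $\C$ embeds in the ring $\Z_p$ of $p$-adic integers for infinitely many primes $p$.

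\begin{lemma}\label{neat}
Fix an embedding $R\to\Z_p$ with $p$ odd, and let $\Gamma'$ be the kernel of $\Gamma\to\GL_N(\F_p)$.

\noindent a) The eigenvalues of all the elements of $\Gamma'$ together generate a torsion-free subgroup of $\C^*$.

\noindent b) Every virtually solvable subgroup of $\Gamma'$ is triangularizable.
\end{lemma}

\begin{proof}
Extend the embedding to the algebraic closure of the fraction field of $R$, with values in $\overline{\Q}_p$. If $\gamma\in\Gamma'$, then $(\gamma-1)/p$ has entries in $\Z_p$. So the eigenvalues of $\gamma$ lie in the multiplicative group $\{x:|x-1|\le|p|\}$. This group is torsion-free, because a root of unity $\zeta\neq1$ satisfies $|\zeta-1|\ge|p|^{1/(p-1)}>|p|$. This proves a).

The character group of the Zariski closure of the group generated by the semisimple part of $\gamma$ is the group generated by the eigenvalues of $\gamma$. By a), this closure is a torus. The unipotent part also generates a group with connected closure, hence so does $\gamma$. It follows that every subgroup of $\Gamma'$ has connected Zariski closure. If the subgroup is virtually solvable, its closure is therefore connected and solvable, and the Lie--Kolchin theorem gives b).
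\end{proof}

\section{Coning off a covering}

Let $X$ be a complex covered by subcomplexes $X_1,\dots,X_s$ with multiplicity at most $m$. Denote by $\II$ the set of pairs $\alpha=(I,C)$, where $I$ is a nonempty subset of $\{1,\dots,s\}$ and $C$ is a connected component of $\bigcap_{i\in I}X_i$. We put $X_\alpha=C$. Order $\II$ by declaring $(J,D)\le(I,C)$ if $J\supset I$ and $D\subset C$. A chain in $\II$ has at most $m$ elements. For each simplex $\sigma$ of $X$, there is a least $\alpha$ with $\sigma\subset X_\alpha$: its first entry is $\{i:\sigma\subset X_i\}$.

We define a complex $W\supset X$ by adding one vertex for each element of $\II$. The new simplices are the joins
$$\sigma*\{\alpha_0<\dots<\alpha_j\},\qquad\text{where $\sigma$ is empty or a simplex of }X_{\alpha_0}.$$
Let $W_\alpha$ consist of $X_\alpha$ and the new simplices with $\alpha_j\le\alpha$, and put
$$Z_\alpha=X_\alpha\cup\bigcup_{\beta<\alpha}W_\beta .$$
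Then $W_\alpha$ is the cone over $Z_\alpha$ with vertex $\alpha$, and $W_\alpha\cap X=X_\alpha$. For each simplex or point of $W$ there is a least $\alpha$ such that $W_\alpha$ contains it. We call this $\alpha$ its \emph{carrier}.

Fix an enumeration of $\II$ in which $\beta$ precedes $\alpha$ whenever $\beta<\alpha$. All our inductions follow this enumeration. The complex $W$ is obtained from $X$ by attaching the cones $W_\alpha$ along their bases $Z_\alpha$, one after the other. In the same way $Z_\alpha$ is obtained from $X_\alpha$ by attaching the cones $W_\beta$ with $\beta<\alpha$.

\begin{lemma}\label{cone}
a) Each $Z_\alpha$ is connected, and $\pi_1(X_\alpha)\to\pi_1(Z_\alpha)$ is onto.

\noindent b) $H_j(W;\Z)=0$ for $j\ge m$.
\end{lemma}

\begin{proof}
Attaching a cone along a nonempty connected subcomplex of a connected complex gives a connected complex, and is onto on fundamental groups. So a) follows by induction.

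Let $Y\subset W$ be the order complex of $\II$, that is, the union of the new simplices with $\sigma$ empty. It has dimension at most $m-1$. Filter the simplicial chain complex of $(W,Y)$ by the dimension of $\sigma$. The associated graded complex has one summand for each simplex $\sigma$ of $X$. Up to a shift, this summand is the augmented chain complex of the order complex of $\{\alpha:\sigma\subset X_\alpha\}$. That set has a least element, so the summand is acyclic. Hence $H_*(W,Y;\Z)=0$, and b) follows.
\end{proof}

\section{Triangular forms of the connection over the cones}

We keep the notation of section 3. Let $(E,\nabla)$ be a flat bundle of rank $N$ over $X$ which satisfies the following condition.

\smallskip
\noindent (T) \emph{The holonomy group of $E$ over each $X_\alpha$ is triangularizable, and the eigenvalues of all these groups generate a torsion-free subgroup $A$ of $\C^*$.}
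\smallskip

Choose a vertex $x_\alpha$ in each $X_\alpha$. Let $B_\alpha\subset{\rm End}(E_{x_\alpha})$ be the linear span of the holonomies of the loops in $X_\alpha$. It is an algebra, and it is upper triangular in a suitable basis. Its diagonal entries are algebra homomorphisms
$$\chi^1,\dots,\chi^N:B_\alpha\longrightarrow\C .$$
Let $S_\alpha$ be the set of these homomorphisms, taken without repetition. An element $\chi\in S_\alpha$ is determined by its values on holonomies, so we also regard it as a character $H_1(X_\alpha;\Z)\to A$. The images of these finitely many characters generate $A$, which is thus free abelian of finite rank.

For $\beta\le\alpha$, we write $\chi_\beta$ for the restriction of $\chi$ to $H_1(X_\beta;\Z)$. The diagonal characters are the composition factors of the holonomy representation. By the Jordan--H\"older theorem,
\begin{equation}\label{jh}
\chi^1_\beta,\dots,\chi^N_\beta\ \text{ are the diagonal characters of $B_\beta$, up to order.}
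\end{equation}

By the Chinese remainder theorem, the map $B_\alpha\to\C^{S_\alpha}$ is onto. Its kernel $\nn_\alpha$ consists of strictly upper triangular matrices. For the group of units we get an exact sequence
\begin{equation}\label{exact}
1\longrightarrow1+\nn_\alpha\longrightarrow B_\alpha^\times\longrightarrow(\C^*)^{S_\alpha}\longrightarrow1 .
\end{equation}

\begin{define}
A \emph{logarithm} is a homomorphism $\ell:A\to\C$ such that $e^{2\pi i\ell(\lambda)}=\lambda$ for all $\lambda\in A$.
\end{define}

Logarithms exist because $A$ is free. Adding an element of $\Hom(A,\Z)$ to a logarithm gives another one. For $\chi\in S_\alpha$, we view $\ell\circ\chi$ as a class in $H^1(X_\alpha;\C)$.

\begin{prop}\label{extend}
Let $\ell$ be a logarithm. Then $(E,\nabla)$ extends to a bundle with connection over $W$ with the following property. For each $\alpha$ there is a trivialization $W_\alpha\times E_{x_\alpha}\to E|_{W_\alpha}$, equal to the identity at $x_\alpha$, in which $\nabla=d-2\pi i\,a_\alpha$ and:

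1. The $1$-form $a_\alpha$ takes its values in $B_\alpha$.

2. For $\chi\in S_\alpha$, the restriction of $\chi(a_\alpha)$ to $X_\alpha$ is closed, with class $\ell\circ\chi$.

3. For $\chi\in S_\alpha$ and $\beta<\alpha$, we have $d\chi(a_\alpha)=d\chi_\beta(a_\beta)$ on $W_\beta$.
\end{prop}

\begin{proof}
Suppose that the construction has been made for all the indices preceding $\alpha$. In particular $(E,\nabla)$ is defined over $Z_\alpha$.

\smallskip
\noindent\emph{Step 1. The holonomy of $Z_\alpha$ at $x_\alpha$ lies in $B_\alpha^\times$.}

Let $\beta<\alpha$. By property 1, the holonomy of a loop in $W_\beta$ based at $x_\beta$ lies in $B_\beta^\times$. Parallel transport along any path in $X_\alpha$ from $x_\beta$ to $x_\alpha$ conjugates $B_\beta$ into $B_\alpha$.

Now cut a loop of $Z_\alpha$ into paths, each lying in $X_\alpha$ or in some $W_\beta$ with $\beta<\alpha$. At each cut point $y\notin X$, with carrier $\gamma$, insert a path in $W_\gamma$ from $y$ to $X_\gamma$ followed by its reverse. This does not change the holonomy, and $W_\gamma$ is contained in every $W_\beta$ that contains $y$. The loop is now made of paths in $X_\alpha$, and of paths in the $W_\beta$ with both ends in $X_\beta$. Since $X_\beta$ is connected, we can join those ends to $x_\beta$ inside $X_\beta$. So the holonomy of the loop is a product of holonomies of $X_\alpha$ and of elements of the kind considered in the previous paragraph. All these factors lie in $B_\alpha^\times$.

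\smallskip
\noindent\emph{Step 2. The diagonal line bundles.}

For $y\in Z_\alpha$, let $F_y$ be the set of maps $\tau\circ b:E_{x_\alpha}\to E_y$, where $\tau$ is parallel transport along a path in $Z_\alpha$ and $b\in B_\alpha^\times$. By Step 1, the $F_y$ form a principal $B_\alpha^\times$-bundle $F$ over $Z_\alpha$. Smooth sections over a simplex are obtained by transport along straight segments from a vertex. Since $F$ is preserved by parallel transport, the connection form in any section of $F$ takes its values in $B_\alpha$.

Fix $\chi\in S_\alpha$, and let $L_\chi$ be the line bundle with connection associated with $F$ by $\chi$. Over $X_\alpha$ it is flat with holonomy $\chi$. Choose a closed $1$-form $\theta$ on $X_\alpha$ with class $\ell\circ\chi$. The connection $d-2\pi i\theta$ also has holonomy $\chi$. Hence $L_\chi$ has a nowhere zero section $s_\chi$ over $X_\alpha$ with $\nabla s_\chi=-2\pi i\,\theta\,s_\chi$.

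Let $\beta<\alpha$, and let $\tau:E_{x_\alpha}\to E_{x_\beta}$ be transport along a path in $X_\alpha$. By property 1, the trivialization over $W_\beta$ composed with $\tau$ is a section of $F$ over $W_\beta$. In this section $\nabla=d-2\pi i\,\tau^{-1}a_\beta\tau$. It induces a nowhere zero section $t_\beta$ of $L_\chi$ over $W_\beta$ with
\begin{equation}\label{tb}
\nabla t_\beta=-2\pi i\,\chi_\beta(a_\beta)\,t_\beta .
\end{equation}

We extend $s_\chi$ over the cones $W_\beta$, $\beta<\alpha$, one after the other. Suppose that it is already defined on $Z_\beta$. By property 2, the forms $\theta$ and $\chi_\beta(a_\beta)$ have the same periods on $X_\beta$. So the function $s_\chi/t_\beta:Z_\beta\to\C^*$ has winding number zero along every loop in $X_\beta$. By Lemma \ref{cone} a), the same holds for every loop in $Z_\beta$. Therefore $s_\chi=e^ht_\beta$ for a function $h$ on $Z_\beta$, and we extend $s_\chi$ by extending $h$ to $W_\beta$. In the end $s_\chi$ is a nowhere zero section over all of $Z_\alpha$.

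\smallskip
\noindent\emph{Step 3. Extension over the cone.}

By \eqref{exact}, the sections $s_\chi$, $\chi\in S_\alpha$, form a section of $F/(1+\nn_\alpha)$. It lifts to a section of $F$, because $1+\nn_\alpha$ is diffeomorphic to a vector space. After multiplying the lift by a constant in $B_\alpha^\times$, which rescales each $s_\chi$ by a constant, we may assume that it is the identity at $x_\alpha$. This trivializes $E$ over $Z_\alpha$, with $\nabla=d-2\pi i\,a_\alpha$ for a $B_\alpha$-valued form $a_\alpha$. Extend $E$ over the cone $W_\alpha$ as the trivial bundle, and extend $a_\alpha$ as a $B_\alpha$-valued form. Then property 1 holds. Property 2 holds since $\chi(a_\alpha)=\theta$ on $X_\alpha$. By \eqref{tb}, both sides of property 3 equal $\frac{i}{2\pi}$ times the curvature of $L_\chi$ over $W_\beta$.
\end{proof}

Over $W_\alpha$, the matrix $\frac{i}{2\pi}\nabla^2=da_\alpha-2\pi i\,a_\alpha\wedge a_\alpha$ is upper triangular, with diagonal entries $d\chi^j(a_\alpha)$. Consequently
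\begin{equation}\label{diag}
P(\nabla)=P\big(d\chi^1(a_\alpha),\dots,d\chi^N(a_\alpha)\big)\quad\text{on }W_\alpha .
\end{equation}

\section{Variation of the logarithm}

We now study how the integral of \eqref{diag} depends on $\ell$. We continue to assume (T) until Theorem \ref{vanish} has been proved.

\begin{define}
Let $\varphi\in\Hom(A,\C)$. A \emph{system of type $\varphi$} is a family $\omega$ of $2$-forms $\omega_{\alpha,\chi}$ on $W_\alpha$, indexed by $\alpha\in\II$ and $\chi\in S_\alpha$, such that:

1. $\omega_{\alpha,\chi}=\omega_{\beta,\chi_\beta}$ on $W_\beta$, for $\beta<\alpha$.

2. $\omega_{\alpha,\chi}$ has a primitive whose restriction to $X_\alpha$ is closed, with class $\varphi\circ\chi$.
\end{define}

Proposition \ref{extend} provides, for each logarithm $\ell$, a system $\omega(\ell)=(d\chi(a_\alpha))$ of type $\ell$. A linear combination of systems is a system, and its type is the same combination of their types. For a system $\omega$, we define a form $P(\omega)$ on $W$ by
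$$P(\omega)=P(\omega_{\alpha,\chi^1},\dots,\omega_{\alpha,\chi^N})\quad\text{on }W_\alpha .$$
This is consistent: by \eqref{jh} and the symmetry of $P$, on each simplex the right-hand side agrees with the one given by the carrier of the simplex.

\begin{lemma}\label{indep}
Let $c$ be a $2k$-chain of $W$ with boundary in $X$. Then $\int_cP(\omega)$ depends only on the type of the system $\omega$.
\end{lemma}

\begin{proof}
Let $\delta$ be a system of type $0$. We first construct $1$-forms $\eta_{\alpha,\chi}$ on $W_\alpha$ such that
$$d\eta_{\alpha,\chi}=\delta_{\alpha,\chi},\qquad\eta_{\alpha,\chi}=0\ \text{ on }X_\alpha,\qquad\eta_{\alpha,\chi}=\eta_{\beta,\chi_\beta}\ \text{ on }W_\beta\ \text{ for }\beta<\alpha .$$
Suppose this is done for the indices preceding $\alpha$. The last two conditions then define a form $\eta$ on $Z_\alpha$, and $d\eta=\delta_{\alpha,\chi}$ there. Let $\theta$ be a primitive of $\delta_{\alpha,\chi}$ on $W_\alpha$ which is exact on $X_\alpha$. The form $\eta-\theta$ is closed on $Z_\alpha$ and exact on $X_\alpha$. By Lemma \ref{cone} a), it equals $dh$ for a function $h$ on $Z_\alpha$. Extend $h$ to $W_\alpha$ and put $\eta_{\alpha,\chi}=\theta+dh$.

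On $W_\alpha$ we have
$$\frac{\partial}{\partial u}P(\omega+u\delta)=d\Big(\sum_{j=1}^N\eta_{\alpha,\chi^j}\wedge\frac{\partial P}{\partial x_j}(\omega+u\delta)\Big).$$
The sum is unchanged when the $\chi^j$ are permuted. So, as for $P(\omega)$, these sums fit together to a form on $W$, which vanishes on $X$. By Stokes' theorem, $\int_cP(\omega+u\delta)$ does not depend on $u$.
\end{proof}

\begin{lemma}\label{poly}
Let $Q$ be a homogeneous polynomial of degree $k\ge2$ on $\C^r$. Let $t\in\C^r$ be such that $1,t_1,\dots,t_r$ are linearly independent over $\Q$. If $Q(t+w)-Q(t)\in\Z$ for all $w\in\Z^r$, then $Q=0$.
\end{lemma}

\begin{proof}
The polynomial $w\mapsto Q(t+w)-Q(t)$ takes integer values on $\Z^r$, so its coefficients are rational. Its part of degree $k$ is $Q(w)$, hence $Q$ has rational coefficients. As $k-1\ge1$, its part of degree $k-1$ is $\sum_jt_j\,\partial_jQ(w)$. Each coefficient of this part is both a rational number and a rational linear combination of $t_1,\dots,t_r$. By linear independence, $\partial_jQ=0$ for every $j$. Thus $Q=0$.
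\end{proof}

\begin{theorem}\label{vanish}
Let $X$ be a complex with a covering by subcomplexes of multiplicity at most $m$, and let $E$ be a flat bundle over $X$ satisfying {\rm(T)}. If $P$ has degree $k\ge2$ and $2k-1\ge m$, then $\widehat P(E)=0$ in $H^{2k-1}(X;\C/\Z)$.
\end{theorem}

\begin{proof}
Let $z$ be an integral $(2k-1)$-cycle of $X$. By Lemma \ref{cone} b), it bounds an integral chain $c$ of $W$. Choose a basis $\lambda_1,\dots,\lambda_r$ of $A$, and let $e_1,\dots,e_r$ be the dual basis of $\Hom(A,\Z)$. Fix a logarithm $\ell=\sum_jt_je_j$. The numbers $1,t_1,\dots,t_r$ are linearly independent over $\Q$, since $\sum n_jt_j\in\Z$ with $n_j\in\Z$ implies $\prod\lambda_j^{n_j}=1$.

The system $\omega^j=\omega(\ell+e_j)-\omega(\ell)$ has type $e_j$. Define
$$Q(v)=\int_cP\big(v_1\omega^1+\dots+v_r\omega^r\big),\qquad v\in\C^r .$$
This is a homogeneous polynomial of degree $k$. For $w\in\Z^r$, the homomorphism $\ell_w=\ell+\sum w_je_j$ is a logarithm, and the systems $\omega(\ell_w)$ and $\sum(t_j+w_j)\omega^j$ have the same type. Apply \eqref{def} to the extension given by Proposition \ref{extend} for $\ell_w$. Using \eqref{diag} and Lemma \ref{indep}, we get
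$$\langle\widehat P(E),z\rangle\equiv\int_cP(\omega(\ell_w))=Q(t+w)\mod\Z .$$
The left-hand side does not depend on $w$. So $Q=0$ by Lemma \ref{poly}, and $\langle\widehat P(E),z\rangle\equiv0$.
\end{proof}

Passing to a finite cover removes condition (T) and gives our main result.

\begin{theorem}\label{main}
Let $E$ be a flat bundle over a connected complex $X$, with holonomy group $\Gamma\subset\GL_N(\C)$. Suppose that $X$ has an open covering of multiplicity at most $m$ such that the holonomy of $E$ over each component of each member is virtually solvable. If $P$ has degree $k\ge2$ and $2k-1\ge m$, then $\widehat P(E)$ has finite order.

More precisely, let $p$ be an odd prime such that the ring generated by the entries of $\Gamma$ embeds in $\Z_p$. Then the order of $\widehat P(E)$ divides the order of the image of $\Gamma$ in $\GL_N(\F_p)$.
\end{theorem}

\begin{proof}
Such primes exist by Cassels' theorem, so it is enough to prove the second statement. Let $\Gamma'$ be as in Lemma \ref{neat}, let $d=[\Gamma:\Gamma']$, and let $\pi:X'\to X$ be the corresponding $d$-fold cover. Pull back a finite subcovering of the given covering to get open sets $U_1,\dots,U_s$ in $X'$. Subdivide so finely that each simplex of $X'$ lies in some $U_i$, and let $X_i'$ be the union of the closed simplices contained in $U_i$. These subcomplexes cover $X'$ with multiplicity at most $m$.

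The holonomy group of $\pi^*E$ over a component of an intersection of the $X_i'$ is conjugate to a virtually solvable subgroup of $\Gamma'$. By Lemma \ref{neat}, condition (T) holds. So $\widehat P(\pi^*E)=0$ by Theorem \ref{vanish}. If $z$ is a cycle of $X$, its full preimage $z'$ is a cycle of $X'$ with $\pi_*z'=d\cdot z$. Therefore
$$d\,\langle\widehat P(E),z\rangle=\langle\widehat P(\pi^*E),z'\rangle=0 .\qedhere$$
\end{proof}

An open subset of $X$ is called \emph{amenable} if the fundamental group of each of its components has amenable image in $\pi_1(X)$. By the Tits alternative \cite{tits}, amenable subgroups of $\GL_N(\C)$ are virtually solvable. So if $X$ has a covering by amenable open sets of multiplicity at most $m$, then Theorem \ref{main} applies to every flat bundle over $X$.

\section{Applications}

Let $M$ be a closed connected oriented manifold of dimension $n=2k-1\ge3$. The \emph{Cheeger--Simons numbers} of a flat bundle $E$ over $M$ are the values $\langle\widehat P(E),[M]\rangle\in\C/\Z$, for $P$ of degree $k$. We apply Theorem \ref{main} to these numbers when $M$ is collapsed. That such manifolds have amenable coverings of multiplicity $n$ goes back to Gromov \cite{gromov}. We deduce it from the following two results.

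\smallskip
\noindent (G) (Guth \cite{guth}.) There is a constant $c_n>0$ with the following property. If all balls of radius $\varrho$ in a closed Riemannian $n$-manifold have volume at most $c_n\varrho^n$, then its Uryson $(n-1)$-width is at most $\varrho$. In particular, it has a continuous map to an $(n-1)$-dimensional complex whose fibers have diameter less than $2\varrho$.

\smallskip
\noindent (M) (The Margulis lemma under a Ricci bound, \cite[\S11]{bgt}; see also \cite{kw}.) There is a constant $0<\delta_n\le1$ with the following property. In a complete Riemannian $n$-manifold with ${\rm Ric}\ge-(n-1)$, the loops of length less than $\delta_n$ at any point generate a virtually nilpotent subgroup of the fundamental group.

\begin{theorem}\label{collapse}
For each odd $n\ge3$ there is $\varepsilon_n>0$ such that the following holds. Suppose that $M^n$ has a metric with ${\rm Ric}\ge-(n-1)$ in which every unit ball has volume at most $\varepsilon_n$. Then all Cheeger--Simons numbers of all flat complex vector bundles over $M$ lie in $\Q/\Z$, and their orders are bounded as in Theorem \ref{main}.
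\end{theorem}

\begin{proof}
Put $\varrho=\delta_n/7$ and $\varepsilon_n=c_n\varrho^n$, and take the map given by (G). By compactness, after subdividing its target finely, the preimages of the open stars of the vertices have diameter less than $3\varrho$. They form an open covering of multiplicity at most $n$, and each of them lies in an open ball $B(x,3\varrho)$. Cut a loop in this ball into arcs of length less than $\varrho$, and join the cut points to $x$ by minimizing geodesics. Up to conjugacy, this writes the loop as a product of loops at $x$ of length less than $7\varrho$. By (M) the covering is amenable, and Theorem \ref{main} applies with $m=n$.
\end{proof}

Paternain and Petean \cite{pp} proved that a closed manifold with an $F$-structure in the sense of Cheeger and Gromov \cite{cg}, not necessarily of positive rank, has metrics with sectional curvature at least $-1$ and arbitrarily small volume. This gives the following.

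\begin{corollary}\label{fstr}
The conclusion of Theorem \ref{collapse} holds if $M$ has an $F$-structure. In particular it holds if $M$ has a nontrivial smooth circle action, and if $M$ is a $3$-dimensional graph manifold.
\end{corollary}

Let $M$ be an integral homology $3$-sphere with a spherical CR structure. Its holonomy lifts to $\SU(2,1)$ and so defines a flat bundle $E$ of rank $3$. By \cite[Proposition 3.1]{khoi}, the Burns--Epstein invariant $\mu(M)$ of \cite{be} is congruent modulo $\Z$ to minus the Chern--Simons invariant of the holonomy. Up to sign, the latter is $\langle\widehat c_2(E),[M]\rangle$. Hence we obtain:

\begin{corollary}
The Burns--Epstein invariant of every spherical CR structure on a graph homology sphere is rational.
\end{corollary}

The bound in Theorem \ref{main} does not depend on the size of the manifold, and it can be attained. For example, let $\zeta=e^{2\pi i/5}$, and let $E$ be a flat bundle over a graph manifold with holonomy in $\SL_2(\Z[\zeta])$. The ring $\Z[\zeta]$ embeds in $\Z_{11}$ and in $\Z_{31}$. So the order of $\widehat c_2(E)$ divides
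$$\gcd\big(|\SL_2(\F_{11})|,\,|\SL_2(\F_{31})|\big)=\gcd(1320,\,29760)=120 .$$
The binary icosahedral group is conjugate into $\SL_2(\Q(\zeta))$, hence into $\SL_2(\Z[\zeta])$ because $\Z[\zeta]$ is a principal ideal domain. The resulting flat bundle over the Poincar\'e sphere has Chern--Simons invariant $\pm\frac1{120}$ (see \cite{fs}).

\begin{remark}
-- Neither inequality in Theorem \ref{main} can be relaxed. For $k=1$ and $m=1$, a flat line bundle over the circle has arbitrary $\widehat c_1$. For $k=2$ and $m=4$, a closed hyperbolic $3$-manifold is covered by the open stars of a triangulation, while the imaginary part of $\widehat c_2$ of its holonomy is a nonzero multiple of its volume.

-- Our results do not decide the question of Cheeger and Simons for unitary flat bundles over arbitrary manifolds. They show that a manifold carrying an irrational Cheeger--Simons number cannot be collapsed in the sense of Theorem \ref{collapse}.
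\end{remark}

\end{document}
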